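# An exact logarithmic criterion for real spectral shift functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pair of contractions with trace class difference, or of resolvent comparable maximal dissipative operators, has a complex spectral shift function but need not have a real one. We determine exactly which pairs of defect operators guarantee a real one. The criterion is a trace class condition with a logarithmic weight. It comes with a two-sided estimate with absolute constants, and when it fails, a generic unitary multiple of the pair has no real spectral shift function. We prove the corresponding exact criterion for additive perturbations and for extensions of symmetric operators.

## 1. Introduction

Hilbert spaces are separable. We write $S_1$ for the trace class, $\|\cdot\|_1$ for its norm, and $s_k(\cdot)$ for singular values. The letter $C$ denotes absolute constants. For a contraction $T$, put $D_T=(I-T^*T)^{1/2}$.

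Let $T_0,T_1$ be contractions with $V=T_1-T_0\in S_1$. A *spectral shift function* (SSF) of the pair is a function $\xi\in L^1(\mathbb T)$ such that, for all polynomials $f$,
$$\tau(f):=\operatorname{tr}\big(f(T_1)-f(T_0)\big)=\int_{\mathbb T}f'(\zeta)\xi(\zeta)\,d\zeta. \tag{1.1}$$

Let $L_0,L_1$ be maximal dissipative operators with trace class resolvent difference. An SSF of this pair is a function $\xi\in L^1(\mathbb R,(1+t^2)^{-1}dt)$ such that
$$\operatorname{tr}\big((L_1-z)^{-1}-(L_0-z)^{-1}\big)=-\int_{\mathbb R}\frac{\xi(t)\,dt}{(t-z)^2},\qquad z\in\mathbb C_-. \tag{1.2}$$
A *perturbation determinant* is a zero-free holomorphic function $\Delta$ on $\mathbb C_-$ for which $-\Delta'/\Delta$ is the left side of (1.2). Thus (1.2) is equivalent to
$$\Delta(z)=c\exp\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt. \tag{1.3}$$

### Known results

Malamud and Neidhardt [4, Theorems 5.10 and 6.6] proved (1.2) and (1.3) with a *complex* $\xi$. They treated additive perturbations and, under an extra resolvent set assumption, extensions of a symmetric operator. Their operators are accumulative, and one passes between the two conventions by taking adjoints.

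Malamud, Neidhardt and Peller [5, 6] proved that a complex SSF always exists, and that (1.1) extends to all analytic operator Lipschitz functions.

A *real* SSF, as in Krein's self-adjoint theory, may fail to exist [3, 5]. For the special pair $L_0=0$, $L_1=iK$ with $0\le K\in S_1$, it exists if and only if $\sum s_k(K)|\log s_k(K)|<\infty$ [5, Theorem 8.3]. To my knowledge, the best general sufficient conditions on the operators are the following.

- **Adamjan and Neidhardt** [1], in the form quoted in [7]:
$$\sum_k s_k(V)\log\big(1+s_k(V)^{-1}\big)<\infty. \tag{1.4}$$
- **Malamud, Neidhardt and Peller** [7, Lemma 2.4]:
$$D_{T_1}-D_{T_0}\in S_1\quad\text{and}\quad D_{T_1^*}-D_{T_0^*}\in S_1. \tag{1.5}$$

The main theorem of the 2026 paper [7] derives (1.5) from power weights. It assumes that $\ker D_{T_0}=\{0\}$, that $D_{T_1^*}^{-2\beta}VD_{T_0}^{-2\alpha}\in S_1$ for some $\alpha,\beta\ge0$ with $\frac12<\alpha+\beta\le1$, and a companion condition on $V^*$. This extends the case $\|T_0\|<1$ of Chattopadhyay and Sinha [2]. The dissipative result [7, Theorem 3.1] is deduced from it by the Cayley transform.

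### New results

Put
$$\ell(x)=\frac1{1+\log^+(1/x)}\quad(x>0),\qquad \ell(0)=0.$$
For a bounded operator $G\ge0$ and a self-adjoint $W\in S_1$, define
$$\|W\|_G=\inf\big\{\|Y\|_1:\ Y\in S_1,\ W=\ell(G)Y+Y^*\ell(G)\big\},$$
with $\inf\emptyset=\infty$. Let $\mathcal J(G)$ be the real vector space of all $W$ with $\|W\|_G<\infty$. Let $N(T_0,T_1)$ be the infimum of $\int_0^{2\pi}|\xi(e^{i\theta})|\,d\theta$ over all real SSFs of the pair.

**Theorem A.** *Let $T_0,T_1$ be contractions with $V=T_1-T_0\in S_1$. Put*
$$D_j=D_{T_j},\qquad W=D_0^2-D_1^2,\qquad G=\tfrac12(D_0^2+D_1^2).$$
*Then $W\in\mathcal J(G)$ if and only if $(UT_0,UT_1)$ has a real SSF for every unitary $U$. More precisely,*
$$C^{-1}\|W\|_G-\|V\|_1\ \le\ \sup_{U\text{ unitary}}N(UT_0,UT_1)\ \le\ C\big(\|W\|_G+\|V\|_1\big). \tag{1.6}$$
*If $W\notin\mathcal J(G)$, the unitaries $U$ for which $(UT_0,UT_1)$ has no real SSF form a dense $G_\delta$ set in the strong operator topology.*

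Multiplication by $U$ changes none of $D_0$, $D_1$, $|V|$. So $W\in\mathcal J(G)$ is the weakest sufficient condition that can be expressed through these operators.

The quantifier over $U$ cannot be removed. Take $T_0=\bigoplus\operatorname{diag}(1,1-w_k)$ and $T_1=\bigoplus\operatorname{diag}(1-w_k,1)$, with $0<w_k<1$ summable. This pair has the SSF $0$, but by (1.7) below the criterion fails if $\sum w_k\log(1/w_k)=\infty$.

**Corollary B.** *Each of the following implies $W\in\mathcal J(G)$, and hence the existence of a real SSF:*

1. $\sum_k s_k(W)\log(1+s_k(W)^{-1})<\infty$;
2. $D_1-D_0\in S_1$;
3. $V=X\,\ell(D_{T_0}^2)+\ell(D_{T_0^*}^2)\,Y$ *for some $X,Y\in S_1$.*

*With $G_\varepsilon=\max(G,\varepsilon)$, the condition*
$$\sup_{0<\varepsilon<1}\operatorname{tr}\big(|W|\log G_\varepsilon^{-1}\big)<\infty \tag{1.7}$$
*also implies $W\in\mathcal J(G)$. It is equivalent to $W\in\mathcal J(G)$ if $W$ is semidefinite or commutes with $G$.*

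Since $W=T_1^*V+V^*T_0$, we have $s_{2k}(W)\le2s_k(V)$, so (1.4) implies condition 1. Condition 2 is half of (1.5). Condition 3 replaces the power weights of [7] by one logarithm on either side, with no kernel assumption.

The improvement is strict. Let $T_0,T_1\ge0$ be diagonal with $D_0^2=\operatorname{diag}(a_k)$ and $D_1^2=\operatorname{diag}(a_k+w_k)$, where
$$w_k=\frac1{k\log^2k},\qquad a_k=e^{-(\log k)^\gamma},\qquad k\ge3.$$
For $0<\gamma<1$, condition (1.7) holds while (1.4) and (1.5) both fail. For $\gamma=1$, condition (1.7) fails, so a generic pair $(UT_0,UT_1)$ has no real SSF.

We now turn to the setting of [4]. A *boundary triplet* $\{\mathcal H,\Gamma_0,\Gamma_1\}$ for the adjoint of a densely defined closed symmetric operator $A$ is a linear surjection $(\Gamma_0,\Gamma_1):\operatorname{dom}A^*\to\mathcal H\oplus\mathcal H$ with
$$\langle A^*f,g\rangle-\langle f,A^*g\rangle=\langle\Gamma_1f,\Gamma_0g\rangle-\langle\Gamma_0f,\Gamma_1g\rangle.$$
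Write $A_B=A^*|\ker(\Gamma_1-B\Gamma_0)$. The Weyl function is defined by $M(z)\Gamma_0f=\Gamma_1f$ for $f\in\ker(A^*-z)$.

If $B_0,B_1$ are bounded and dissipative and $B_1-B_0\in S_1$, then $A_{B_0},A_{B_1}$ are maximal dissipative with trace class resolvent difference. Moreover,
$$\det\big(I+(B_1-B_0)(B_0-M(z))^{-1}\big) \tag{1.8}$$
is a perturbation determinant of this pair [4, Propositions 2.3, 2.6 and 4.8].

**Theorem C.** *Let $G_0,G_1\ge0$ be bounded operators on $\mathcal H$ with $G_1-G_0\in S_1$. The following are equivalent.*

*(i) $G_1-G_0\in\mathcal J(G_0+G_1)$.*

*(ii) The pair $(H_0+iG_0,\,H_1+iG_1)$ has a real SSF for all self-adjoint, possibly unbounded, $H_0,H_1$ that differ by a trace class operator.*

*(iii) The pair $(A_{B_0},A_{B_1})$ has a real SSF for every $A$, every boundary triplet with boundary space $\mathcal H$, and all bounded $B_j$ with $\operatorname{Im}B_j=G_j$ and $B_1-B_0\in S_1$.*

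*If (i) fails, there is a self-adjoint $H$ of arbitrarily small norm such that (ii) fails with $H_0=H_1=H$, and (iii) fails with $B_j=H+iG_j$ and $A=-i\,d/dx$ on an interval.*

Unbounded imaginary parts are covered by Proposition 6.2. Arbitrary resolvent comparable dissipative pairs are covered by applying Theorem A to their Cayley transforms.

## 2. Preliminaries

We use the theorem that every pair of contractions with trace class difference has a complex SSF [5, Theorem 7.2]. The next lemma is a standard consequence of it. For the facts on Hardy spaces see [10]. Put
$$\delta(w)=\det\big((I-wT_1)(I-wT_0)^{-1}\big),\qquad |w|<1.$$

**Lemma 2.1.**

*(a) $N(T_0,T_1)=\sup|\operatorname{Re}\tau(f)|$, the supremum being over polynomials $f$ with $|\operatorname{Im}(\zeta f'(\zeta))|\le1$ on $\mathbb T$.*

*(b) A real SSF exists if and only if the nontangential boundary values of $\arg\delta=\operatorname{Im}\log\delta$ are integrable.*

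*Proof.* (a) If $\xi$ is a real SSF, then $\operatorname{Re}\tau(f)=-\int\operatorname{Im}(\zeta f')\,\xi\,d\theta$. So the supremum is at most $N$.

Conversely, suppose the supremum is $s<\infty$. The functions $\operatorname{Im}(\zeta f')$ are exactly the real trigonometric polynomials of mean zero, and each determines $f'$. By the Hahn–Banach theorem, there is a real measure $\nu$ with $\|\nu\|\le s$ and
$$\operatorname{Re}\tau(f)=\operatorname{Re}\Big(i\int\zeta f'\,d\nu\Big).$$
Applying this also to $if$ gives $\tau(f)=i\int\zeta f'\,d\nu$. If $\xi_0$ is a complex SSF, then $\nu-\xi_0\,d\theta$ annihilates $\zeta^n$ for all $n\ge1$. By the F. and M. Riesz theorem, $\nu$ is absolutely continuous. Its density is a real SSF.

(b) Since $\log\delta(w)=-\sum_{n\ge1}w^n\tau(z^n)/n$, condition (1.1) is equivalent to
$$\log\delta(w)=-i\int_0^{2\pi}\frac{w\zeta}{1-w\zeta}\,\xi(\zeta)\,d\theta,\qquad\zeta=e^{i\theta}. \tag{2.1}$$
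Write $\xi=\alpha+i\beta$ with $\alpha,\beta$ real, and let $\tilde\beta$ be the conjugate function. By (2.1),
$$\arg\delta(\bar\zeta)=\mathrm{const}-\pi(\alpha+\tilde\beta)(\zeta)\quad\text{a.e.}$$
This is integrable if $\beta=0$. Conversely, if it is integrable, then $\tilde\beta\in L^1$. So $\beta+i\tilde\beta\in H^1$ by the theorems of Kolmogorov and Smirnov. Then $\xi-i(\beta+i\tilde\beta)=\alpha+\tilde\beta$ is a real SSF. ∎

For a dissipative pair, put $R_j=(L_j+i)^{-1}$ and $T_j=I-2iR_j$. With $w=(z+i)/(z-i)$ we have $I-wT_j=(1-w)(L_j-z)R_j$. Differentiation shows that $\Delta(z)=\delta(w)$ is a perturbation determinant. The substitution $\zeta=(t-i)/(t+i)$ gives
$$d\theta=\frac{2\,dt}{1+t^2},\qquad -i\frac{w\zeta}{1-w\zeta}\,d\theta=\Big(\frac1{t-z}-\frac1{t+i}\Big)dt.$$
By (1.3) and (2.1), this substitution identifies the SSFs of $(L_0,L_1)$ with those of $(T_0,T_1)$. In particular,
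$$(L_0,L_1)\text{ has a real SSF}\iff\int_{\mathbb R}\frac{|\arg\Delta(t-i0)|}{1+t^2}\,dt<\infty. \tag{2.2}$$

## 3. The space $\mathcal J(G)$

We use Douglas's factorization lemma: if $XX^*\le cYY^*$, then $X=YZ$ with $\|Z\|^2\le c$.

**Lemma 3.1.** *Let $G,G'\ge0$ be bounded operators, possibly on different spaces.*

*(a) If $F^*F\le cI$ and $F^*GF\le cG'$, then*
$$F^*\ell(G)^2F\le Cc\,\ell(G')^2\qquad\text{and}\qquad F^*\mathcal J(G)F\subset\mathcal J(G').$$
*In particular, $\mathcal J(G)$ increases with $G$ and is unchanged when $G$ is multiplied by a positive number.*

*(b) If $X^*X\le cG$ and $Y\in S_1$, then $\operatorname{Re}(X^*Y)\in\mathcal J(G)$.*

*Proof.* (a) Put
$$q(x)=\int_0^\infty\frac{x}{x+e^{-s}}\,\frac{ds}{(1+s)^3}.$$
For $x>0$ let $\lambda=\log^+(1/x)$. The first factor in the integral is at least $\frac12$ for $s\ge\lambda$, and is always at most $\min(1,e^{s-\lambda})$. Splitting at $s=\lambda/2$ for the upper bound, we get
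$$\tfrac14\ell(x)^2\le q(x)\le\tfrac12e^{-\lambda/2}+\tfrac12(1+\lambda/2)^{-2}\le C\ell(x)^2.$$
For $a>0$, completing the square gives
$$\langle G(G+a)^{-1}u,u\rangle=\inf_v\big(\|u-v\|^2+a^{-1}\langle Gv,v\rangle\big).$$
Replace $u$ by $Fu$ and restrict $v$ to the range of $F$. This yields $F^*G(G+a)^{-1}F\le cG'(G'+a)^{-1}$. Integration gives $F^*q(G)F\le cq(G')$, which proves the inequality. Hence $F^*\ell(G)=\ell(G')Z$ with $Z$ bounded, which proves the inclusion.

(b) On the spectrum of $G$ we have $x\le c'\ell(x)^2$ for some $c'$. Hence $X^*=\ell(G)Z$ with $Z$ bounded. ∎

The next proposition is the main tool for necessity. "Invertible" always means boundedly invertible.

**Proposition 3.2.** *Let $0\le G\le I$ and $W=W^*\in S_1$. Put*
$$\kappa(W,G)=\sup\big\{|\operatorname{tr}(W\log B)|:\ G\le B\le I,\ B\text{ invertible}\big\}.$$
*Then $C^{-1}\|W\|_G\le\|W\|_1+\kappa(W,G)\le C\|W\|_G$.*

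*Proof.* If $G\le B\le2I$ and $B$ is invertible, Lemma 3.1(a) gives $\|\ell(G)\log B\|\le C\|\ell(B)\log B\|\le C$. Therefore
$$|\operatorname{tr}(W\log B)|\le C\|W\|_G. \tag{3.1}$$
Together with $\|W\|_1\le2\|W\|_G$, this proves the second inequality.

For the first, assume $b:=\|W\|_1+\kappa(W,G)<\infty$. Fix $n\ge1$ and put $\rho=129$. For $0\le k\le n$, let $P_k$ be the spectral projection of $G$ for the set $\{x:\ell(x)\le\rho^{-k}\}$. Thus $P_0=I$. Put
$$P_{n+1}=0,\qquad E_k=P_k-P_{k+1},\qquad\Lambda=\sum_{k=0}^n\rho^kE_k.$$
Then $G\le e^{I-\Lambda}$.

Write $X_{jk}=E_jXE_k$. Let $\mathcal N$ be the algebra of lower triangular operators, meaning $X_{jk}=0$ for $j<k$. Its elements leave the range of each $P_k$ invariant.

Taking a single block diagonal, $X\mapsto\sum_{j-k=d}X_{jk}$, is contractive in both the operator norm and the trace norm. Indeed, it is a Fourier coefficient of the conjugation of $X$ by $\sum_ke^{ik\theta}E_k$. Summing over diagonals gives
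$$\|\Lambda^{-1}S\Lambda\|\le\|S\|/128\qquad\text{for strictly lower triangular }S. \tag{3.2}$$

*Step 1. If $J\in\mathcal N$ is a partial isometry and $J^*J$ commutes with $\Lambda$, then*
$$|\operatorname{tr}(WJ\Lambda J^*)|\le b. \tag{3.3}$$
Put $X=J(\Lambda-I)J^*$. The operator $e^{\Lambda-I}-I$ is a nonnegative combination of the $P_k$, and $JP_kJ^*\le P_k$. Hence
$$I\le e^X=I+J(e^{\Lambda-I}-I)J^*\le e^{\Lambda-I}.$$
So $B=e^{-X}$ satisfies $G\le B\le I$, and $|\operatorname{tr}(WX)|\le\kappa(W,G)$. This proves (3.3).

*Step 2.* Define the finite number
$$a=\sup\{|\operatorname{tr}(WU\Lambda)|:\ U\in\mathcal N,\ \|U\|\le1\}.$$
We claim that
$$W=\Lambda^{-1}Y+Y^*\Lambda^{-1}\qquad\text{for some }Y\text{ with }\|Y\|_1\le2a. \tag{3.4}$$
By the Hahn–Banach theorem, there is $X$ with $\|X\|_1\le a$ and $\operatorname{tr}(\Lambda WU)=\operatorname{tr}(XU)$ for all compact $U\in\mathcal N$. Thus $W_{kj}=\rho^{-k}X_{kj}$ for $k\le j$. In particular, each $X_{kk}$ is self-adjoint. Put
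$$Y=X-\tfrac12\sum_kX_{kk}-\sum_{k<j}\rho^{k-j}(X^*)_{kj}.$$
Then $\|Y\|_1\le(1+\frac12+\frac1{128})a\le 2a$. For $k\le j$,
$$\rho^{-k}Y_{kj}+\rho^{-j}(Y^*)_{kj}=\rho^{-k}X_{kj}=W_{kj}.$$
Both sides of (3.4) are self-adjoint, so the claim follows. Consequently, for every bounded $Z$,
$$|\operatorname{tr}(WZ)|\le2a\big(\|Z\Lambda^{-1}\|+\|\Lambda^{-1}Z\|\big). \tag{3.5}$$

*Step 3. We show that $a\le40b$.* Let $U\in\mathcal N$ be a contraction, with block diagonal part $U_0$.

By (3.3), $|\operatorname{tr}(WQ\Lambda)|\le b$ for every block diagonal projection $Q$. By the spectral theorem, the same holds for block diagonal positive contractions. Hence
$$|\operatorname{tr}(WU_0\Lambda)|\le4b.$$

Next let $\Pi$ be the sum of an arbitrary subfamily of the $E_k$, and put $S=\frac14(I-\Pi)U\Pi$. This operator is strictly lower triangular. On the range of $\Pi$, the operator $\Pi-S^*S$ lies between $\frac{15}{16}$ and $1$. Block Cholesky factorization, starting from the last block, gives $K=\Pi K\Pi\in\mathcal N$ with
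$$K^*K=\Pi-S^*S,$$
whose diagonal part $K_0$ is positive and invertible on the range of $\Pi$. On that range, $K_0^{-1}$ is the diagonal part of $K^{-1}$. Hence $\sqrt{15/16}\,\Pi\le K_0\le\Pi$. With $K_1=K-K_0$, we get
$$\|\Pi-K_0\|\le\tfrac1{16},\qquad\|K_1\|\le2.$$

The ranges of $K$ and $S$ are orthogonal. So for $|\omega|=1$, the operator $J=K+\omega S\in\mathcal N$ satisfies $J^*J=\Pi$. Taking the first Fourier coefficient in $\omega$ of the trace in (3.3) gives $|\operatorname{tr}(WS\Lambda K^*)|\le b$. Now write
$$S\Lambda=S\Lambda K^*+S(\Pi-K_0)\Lambda-S\Lambda K_1^*.$$
By the definition of $a$, the second term contributes at most $a/64$ to the trace against $W$. For $Z=S\Lambda K_1^*$, (3.2) shows that $\|Z\Lambda^{-1}\|$ and $\|\Lambda^{-1}Z\|$ are both at most $1/256$. By (3.5), the third term also contributes at most $a/64$. Thus
$$|\operatorname{tr}(WS\Lambda)|\le b+a/32.$$

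The average of $S$ over all $2^{n+1}$ subfamilies is $(U-U_0)/16$. Therefore
$$|\operatorname{tr}(WU\Lambda)|\le4b+16b+a/2.$$
Taking the supremum over $U$ gives $a\le40b$.

*Step 4.* As $n\to\infty$, the operators $\Lambda^{-1}$ converge in norm to $\ell_1(G)$, where $\ell_1$ is a Borel function with $\ell\le\ell_1\le\rho\ell$. The operators $Y$ in (3.4) have trace norm at most $80b$. A weak-* limit point $Y$ in $S_1$ satisfies $W=\ell_1(G)Y+Y^*\ell_1(G)$. Hence $\|W\|_G\le80\rho b$. ∎

**Lemma 3.3.** *Suppose that $-cG\le W\le cG$ and $0\le R\in S_1$. If $W\in\mathcal J(G+R)$, then $W\in\mathcal J(G)$.*

*Proof.* After scaling, assume $G+R\le I$. Let $G\le B\le I$ be invertible. By (3.1),
$$|\operatorname{tr}(W\log(B+R))|\le C\|W\|_{G+R}.$$
With $B_t=B+tR$,
$$\log(B+R)-\log B=\int_0^1\!\!\int_0^\infty(B_t+s)^{-1}R(B_t+s)^{-1}\,ds\,dt.$$
The integrand is positive and $\pm W\le cB_t$. So the trace of this operator against $W$ has modulus at most
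$$c\int_0^1\!\!\int_0^\infty\operatorname{tr}\big(B_t(B_t+s)^{-2}R\big)\,ds\,dt=c\operatorname{tr}R.$$
Hence $\kappa(W,G)<\infty$, and Proposition 3.2 applies. ∎

## 4. The upper bound in Theorem A

Let $T$ be a contraction and let $E$ be the spectral measure of a unitary dilation of $T$. For $u$ in the original space, put $\mu_u=\|E(\cdot)u\|^2$. For every polynomial $g$,
$$\|g(T)u\|^2\le\int|g|^2d\mu_u,\qquad\|(\operatorname{Re}g(T))u\|^2\le\int(\operatorname{Re}g)^2d\mu_u, \tag{4.1}$$
and likewise for imaginary parts. Let $m$ be normalized Lebesgue measure on $\mathbb T$.

**Lemma 4.1.** *If $u=D_Tv$ or $u=D_{T^*}v$, then $\mu_u\le4\|v\|^2m$.*

*Proof.* Let $u=D_Tv$, $|z|<1$ and $y=(I-\bar zT)^{-1}u$. The Poisson integral of $\mu_u$ at $z$ is
$$p=\operatorname{Re}\langle(I+\bar zT)y,u\rangle=\|y\|^2-|z|^2\|Ty\|^2=2\operatorname{Re}\langle y,u\rangle-\|u\|^2.$$
Thus $\|D_Ty\|^2\le p\le2\|D_Ty\|\,\|v\|$. So $p\le4\|v\|^2$ for all $z$, which proves the first case. Replacing $T$ by $T^*$ only reflects $\mu_u$, which gives the second. ∎

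**Lemma 4.2.** *Let $\psi$ be a polynomial with $\psi(0)=0$ and $|\operatorname{Im}\psi|\le1$ on $\mathbb T$. Then*
$$\|(\operatorname{Re}\psi(T))\,\ell(D_T^2)\|\le C.$$

*Proof.* Put $h=\operatorname{Re}\psi$. We begin with Zygmund's classical exponential estimate. Since $\int e^{\pm h}\cos(\operatorname{Im}\psi)\,dm=1$ and $\cos1>\frac12$, we have $m(|h|>s)\le4e^{-s}$.

Let $u=\ell(D_T^2)u_0$ with $\|u_0\|=1$. Let $u_s$ be the component of $u$ in the spectral subspace where $D_T^2<e^{-s/2}$. Then $u-u_s=D_Tv$ with $\|v\|^2\le e^{s/2}$. By Lemma 4.1,
$$\mu_u(|h|>s)\le2\|u_s\|^2+32e^{-s/2}.$$
The spectral theorem gives
$$\int_0^\infty2s\|u_s\|^2ds\le\sup_{0<x\le1}4\log^2(1/x)\,\ell(x)^2\le4.$$
Hence $\int h^2d\mu_u=\int_0^\infty2s\,\mu_u(|h|>s)\,ds\le264$. Now apply (4.1). ∎

**Proposition 4.3.** *In the notation of Theorem A, $N(T_0,T_1)\le C(\|W\|_G+\|V\|_1)$.*

*Proof.* As in [5, 6], we differentiate along $T_t=T_0+tV$. For a polynomial $f$, cyclicity of the trace gives
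$$\tau(f)=\int_0^1\operatorname{tr}\big(f'(T_t)V\big)\,dt. \tag{4.2}$$
Fix $t\in(0,1)$, and write $T=T_t$ and $\sigma=t(1-t)$. Direct expansion gives
$$D_T^2=(1-t)D_0^2+tD_1^2+\sigma V^*V\ge\sigma(G+V^*V), \tag{4.3}$$
$$2\operatorname{Re}(T^*V)=W+(2t-1)V^*V.$$

Suppose that $\psi(z)=zf'(z)$ satisfies $|\operatorname{Im}\psi|\le1$ on $\mathbb T$. Then $\|\operatorname{Re}\psi\|_{L^2(m)}\le1$ and $\|f'\|_{L^2(m)}\le\sqrt2$. Put $X=\operatorname{Re}\psi(T)$. From $V=TT^*V+D_{T^*}^2V$ we obtain
$$\begin{aligned}\operatorname{Re}\operatorname{tr}(f'(T)V)={}&\tfrac12\operatorname{tr}(XW)+(t-\tfrac12)\operatorname{tr}(XV^*V)\\&-\operatorname{tr}\big(\operatorname{Im}\psi(T)\operatorname{Im}(T^*V)\big)+\operatorname{Re}\operatorname{tr}\big(f'(T)D_{T^*}^2V\big).\end{aligned}$$
We bound the four terms in turn.

- By (4.3) and Lemmas 3.1(a) and 4.2, $\|X\ell(G)\|\le C\sigma^{-1/2}$. So the first term has modulus at most $C\sigma^{-1/2}\|W\|_G$.
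- By (4.3), (4.1) and Lemma 4.1, $\|XV^*\|\le\sigma^{-1/2}\|XD_T\|\le2\sigma^{-1/2}$. So the second has modulus at most $\sigma^{-1/2}\|V\|_1$.
- Since $\|\operatorname{Im}\psi(T)\|\le1$, the third has modulus at most $\|V\|_1$.
- By (4.1) and Lemma 4.1, $\|f'(T)D_{T^*}\|\le2\sqrt2$. So the fourth has modulus at most $2\sqrt2\|V\|_1$.

Since $\int_0^1\sigma^{-1/2}dt=\pi$, the result follows from (4.2) and Lemma 2.1(a). ∎

The pair $(UT_0,UT_1)$ has the same $W$, $G$ and $\|V\|_1$. This proves the upper bound in (1.6).

## 5. Completion of the proof of Theorem A

### The lower bound

Assume $N_*:=\sup_UN(UT_0,UT_1)<\infty$. We first show that
$$N(KT_0,KT_1)\le N_*\qquad\text{whenever }\|K\|<1. \tag{5.1}$$
The argument is the Möbius averaging from Harris's proof of the Russo–Dye theorem [9]. The characteristic function of $-K$,
$$\Phi(z)=K+zD_{K^*}(I+zK^*)^{-1}D_K,$$
is holomorphic near the closed disc and unitary on $\mathbb T$ [8, Chapter VI]. Also $\Phi(0)=K$. For each polynomial $f$, the function
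$$z\mapsto\operatorname{Re}\operatorname{tr}\big(f(\Phi(z)T_1)-f(\Phi(z)T_0)\big)$$
is harmonic. The mean value property and Lemma 2.1(a) give (5.1).

Now let $G\le B\le I$ be invertible. For $i,j\in\{0,1\}$ put
$$R=(I-B)^{1/2},\qquad K_i=R^2T_i^*,\qquad H_{ij}=RT_i^*T_jR.$$
Then $\|K_i\|\le\|R\|^2<1$. For $n\ge1$, the operators $Z_j=H_{ij}^{n-1}RT_i^*T_j$ satisfy $(K_iT_j)^n=RZ_j$, $H_{ij}^n=Z_jR$ and $Z_1-Z_0\in S_1$. Hence
$$\operatorname{tr}\big(f(K_iT_1)-f(K_iT_0)\big)=\operatorname{tr}\big(f(H_{i1})-f(H_{i0})\big). \tag{5.2}$$

If $f$ has real coefficients, then $f(H_{10})=f(H_{01})^*$. So the trace class operator $f(H_{01})-f(H_{10})$ has purely imaginary trace. Add (5.2) for $i=0,1$, take real parts and use (5.1):
$$\big|\operatorname{tr}\big(f(H_{11})-f(H_{00})\big)\big|\le2N_*\max_{\mathbb T}|\operatorname{Im}(\zeta f')|.$$
By (4.2), the trace on the left equals $\int_0^1\operatorname{tr}(f'(H_t)RWR)\,dt$, where $H_t=(1-t)H_{00}+tH_{11}$.

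The function $z\log(1-z)=\log(1-z)-(1-z)\log(1-z)$ has real Taylor coefficients and bounded imaginary part in the disc. Let $zf'(z)$ run through its Fejér means. Their imaginary parts obey the same bound, and $f'\to\log(1-z)$ locally uniformly. Since $\|H_t\|\le\|R\|^2<1$, we obtain
$$\Big|\int_0^1\operatorname{tr}\big(W\,R\log(I-H_t)\,R\big)\,dt\Big|\le CN_*. \tag{5.3}$$

We have $(1-t)D_0^2+tD_1^2\le2G\le2B$ and $RBR\le B$. Therefore
$$B\le I-H_t=B+R\big((1-t)D_0^2+tD_1^2\big)R\le3B.$$
Operator monotonicity of the logarithm gives $\|\log(I-H_t)-\log B\|\le\log3$. Also,
$$\|R(\log B)R-\log B\|=\|B\log B\|\le1.$$
So (5.3) gives $|\operatorname{tr}(W\log B)|\le C(N_*+\|W\|_1)$. Since $\|W\|_1\le2\|V\|_1$, Proposition 3.2 yields $\|W\|_G\le C(N_*+\|V\|_1)$. This completes the proof of (1.6).

### Generic failure

The unitary group with the strong topology is a Polish space. By (4.2), $\operatorname{tr}(f(UT_1)-f(UT_0))$ is continuous in $U$ for each polynomial $f$. By Lemma 2.1(a), the sets
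$$\Omega_k=\{U:\ N(UT_0,UT_1)\le k\},\qquad k\in\mathbb N,$$
are therefore closed.

Suppose that some $\Omega_k$ has an interior point $U_*$. Then there is a finite-dimensional subspace $\mathcal E$ such that every unitary agreeing with $U_*$ on $\mathcal E$ lies in $\Omega_k$. Given any unitary $U$, choose a unitary $Z$ with $ZU=U_*$ on $\mathcal E$ and $Z=I$ on $(U\mathcal E+U_*\mathcal E)^\perp$. Then $\|Z-I\|_1\le4\dim\mathcal E$.

The contractions $UT_j$ and $ZUT_j$ have the same defect operator. So Proposition 4.3 gives $N(UT_j,ZUT_j)\le C\dim\mathcal E$. Since SSFs add along chains of pairs,
$$N(UT_0,UT_1)\le k+C\dim\mathcal E\qquad\text{for all }U.$$
By (1.6), $W\in\mathcal J(G)$.

Thus, if $W\notin\mathcal J(G)$, every $\Omega_k$ is nowhere dense. By Baire's theorem, the complement of their union is a dense $G_\delta$ set. In particular it is nonempty, and Theorem A is proved. ∎

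### Proof of Corollary B

Note that $-2G\le W\le2G$, so Lemma 3.3 is available.

1. The hypothesis gives $W\in\mathcal J(|W|)\subset\mathcal J(G+|W|)$. Apply Lemma 3.3.

2. We have $W=\operatorname{Re}\big((D_0+D_1)(D_0-D_1)\big)$ and $(D_0+D_1)^2\le4G$. Apply Lemma 3.1(b).

3. Since $T_0^*\ell(D_{T_0^*}^2)=\ell(D_0^2)T_0^*$, we have $\operatorname{Re}(T_0^*V)\in\mathcal J(D_0^2)$. By Lemma 3.1(b), $V^*V\in\mathcal J(V^*V)$. Hence $W=2\operatorname{Re}(T_0^*V)+V^*V\in\mathcal J(G+V^*V)$. Apply Lemma 3.3.

For (1.7), let $G\le B\le I$ be invertible. For small $\varepsilon$ we have $B\ge\frac12(G+\varepsilon)\ge\frac12G_\varepsilon$. Hence
$$|\operatorname{tr}(W\log B)|\le\operatorname{tr}(|W|\log B^{-1})\le\operatorname{tr}(|W|\log G_\varepsilon^{-1})+\|W\|_1\log2.$$
So (1.7) is sufficient by Proposition 3.2.

For the converse, use the same proposition with particular operators $B$. If $W$ is semidefinite, take $B=G_\varepsilon$. If $W$ commutes with $G$, take $B=G_\varepsilon Q+I-Q$, where $Q$ is in turn the positive and the negative spectral projection of $W$. ∎

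## 6. Dissipative operators and extensions

### Sufficiency

**Lemma 6.1.** *In the setting of Theorem A, let $Z\in S_1$ and $D=D_1(I+Z)$. Suppose there are a bounded operator $F$, a bounded $Q\ge0$ and $W'\in\mathcal J(Q)$ with*
$$D^*D-D_0^2=F^*W'F,\qquad F^*QF\le D_0^2+D^*D.$$
*Then $W\in\mathcal J(G)$.*

*Proof.* Put $G'=G+Z^*Z$. Then $D^*D\le4G'$ and $F^*QF\le6G'$. By Lemma 3.1(a), $F^*W'F\in\mathcal J(G')$. By Lemma 3.1(b),
$$D^*D-D_1^2=\operatorname{Re}\big((D+D_1)^*D_1Z\big)\in\mathcal J(G').$$
Subtracting gives $W\in\mathcal J(G')$, and Lemma 3.3 applies. ∎

For the Cayley transforms $T_j=I-2iR_j$ of maximal dissipative operators $L_j$, we have
$$\|D_j(L_j+i)f\|^2=4\operatorname{Im}\langle L_jf,f\rangle,\qquad f\in\operatorname{dom}L_j. \tag{6.1}$$

**Proposition 6.2.** *Let $L_0$ and $L_1=L_0+K$ be maximal dissipative, with $K\in S_1$. Suppose that $\operatorname{Im}K\in\mathcal J(Q)$ for some bounded $Q\ge0$ satisfying*
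$$\langle Qf,f\rangle\le\operatorname{Im}\langle(L_0+L_1)f,f\rangle,\qquad f\in\operatorname{dom}L_0.$$
*Then $(L_0,L_1)$ has a real SSF.*

*Proof.* Put $Z=KR_0$, so that $I+Z=(L_1+i)R_0$. Apply (6.1) to $f=R_0g$ for $j=0,1$. It shows that the hypotheses of Lemma 6.1 hold with $F=2R_0$ and $W'=\operatorname{Im}K$. Now use Theorem A. ∎

Taking $Q=G_0+G_1$ proves (i)⇒(ii) in Theorem C.

*Proof of (i)⇒(iii).* Put $L_j=A_{B_j}$ and $F_j=2\Gamma_0R_j$. The map $\Gamma_0$ is bounded in the graph norm of $A^*$, so $F_j$ is bounded. Green's identity gives $\operatorname{Im}\langle L_jf,f\rangle=\langle G_j\Gamma_0f,\Gamma_0f\rangle$. By (6.1),
$$D_j^2=F_j^*G_jF_j.$$

The trace class operator $R_0-R_1$ maps into $\ker(A^*+i)$, where the graph norm is equivalent to the original norm. Hence $F_0-F_1\in S_1$.

Since $(\Gamma_0,\Gamma_1)$ is onto and $B_1$ is everywhere defined, $F_1$ is onto. So it has a bounded right inverse $F_1^+$. Put $Z=F_1^+(F_0-F_1)\in S_1$. Then $F_1(I+Z)=F_0$, and $D=D_1(I+Z)$ satisfies $D^*D=F_0^*G_1F_0$.

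Lemma 6.1 now applies with $F=F_0$, $W'=G_1-G_0$ and $Q=G_0+G_1$. Theorem A gives a real SSF. ∎

### Necessity

From now on, put
$$W=G_1-G_0,\qquad G=\frac{G_0+G_1}{1+\|G_0+G_1\|},\qquad G_t=(1-t)G_0+tG_1.$$
Fix $r>0$. Let $\mathcal B$ be the set of self-adjoint $H$ with $\|H\|\le r$, which is a Polish space in the strong topology. Let $n(H)$ be the value of $N$ for the Cayley transforms of $(H+iG_0,H+iG_1)$.

We assume that $n(H)<\infty$ for every $H\in\mathcal B$, and deduce (i).

*Step 1: $n$ is bounded on $\mathcal B$.* The resolvents $R_j$ depend strongly continuously on $H$, and $T_1-T_0=-2R_1WR_0$. By (4.2) and Lemma 2.1(a), $n$ is lower semicontinuous. By Baire's theorem, $n$ is bounded on a neighbourhood in $\mathcal B$ of some $H_*$. We may take this neighbourhood to be determined by finitely many vectors $e_k$.

Let $P$ be the projection onto the span of all the $e_k$ and $H_*e_k$. For every $H\in\mathcal B$, the operator
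$$H'=PH_*P+(I-P)H(I-P)$$
lies in that neighbourhood, and $\|H-H'\|_1\le3r\operatorname{rank}P$.

If $L$ is maximal dissipative and $K=K^*\in S_1$, then $(L,L+K)$ has a real SSF with $\int_{\mathbb R}|\xi|\,dt\le\|K\|_1$. This is Krein's theorem applied to a self-adjoint dilation of $L$; see [4, Lemma 6.3 and Remark 6.4]. Hence $n(H)\le n(H')+4\|H-H'\|_1$. So $n_*:=\sup_{\mathcal B}n<\infty$.

*Step 2: $\kappa(W,G)<\infty$.* Let $G\le B\le I$ be invertible and take $H=rB$. Then $G_t\le cH$, where $c=(1+\|G_0+G_1\|)/r$. The determinant $\Delta(z)=\det(I+iW(H+iG_0-z)^{-1})$ has the logarithm
$$\log\Delta(z)=i\int_0^1\operatorname{tr}\big(W(H+iG_t-z)^{-1}\big)\,dt,$$
which is holomorphic on $\mathbb C_-\cup\{\operatorname{Re}z<0\}$.

For a real SSF $\xi$, (1.3) gives $\arg\Delta(-s)=\mathrm{const}-\pi\xi(-s)$ for a.e. $s>0$. Also, $|\arg\Delta(-s)|\le\|W\|_1$ for $s\ge1$. Subtracting the integral over $(1,2)$ from the integral over $(0,1)$ removes the constant, and we get
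$$\Big|\int_0^1\arg\Delta(-s)\,ds\Big|\le\|W\|_1+Cn_*. \tag{6.2}$$
The integral in (6.2) equals $\int_0^1\operatorname{tr}(WX_t)\,dt$, where
$$X_t=\int_0^1\operatorname{Re}\big[(H+s+iG_t)^{-1}\big]ds=\int_0^1\big(H+s+G_t(H+s)^{-1}G_t\big)^{-1}ds.$$
Since $0\le G_t(H+s)^{-1}G_t\le G_tH^{-1}G_t\le cG_t\le c^2H$, we have
$$\log\big(I+(1+c^2)^{-1}H^{-1}\big)\le X_t\le\log(I+H^{-1}).$$
Both bounds differ from $-\log B$ by operators whose norms are bounded in terms of $c$ and $r$ alone. So the same is true of $X_t$. By (6.2), $|\operatorname{tr}(W\log B)|$ is bounded independently of $B$. Proposition 3.2 gives $W\in\mathcal J(G)=\mathcal J(G_0+G_1)$, which is (i).

Consequently, if (i) fails, then for each $r>0$ there is a self-adjoint $H$ with $\|H\|\le r$ such that the pair $B_j=H+iG_j$ has no real SSF. This proves (ii)⇒(i).

*Step 3: the same operators give a counterexample to (iii).* Let $A=-i\,d/dx$ in $L^2((-1,1);\mathcal H)$, with domain $H_0^1((-1,1);\mathcal H)$. Integration by parts shows that
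$$\Gamma_0f=\frac{f(1)+f(-1)}{\sqrt2},\qquad\Gamma_1f=\frac{f(1)-f(-1)}{i\sqrt2}$$
define a boundary triplet. Evaluating on $f=e^{izx}h$ gives $M(z)=(\tan z)I$.

Let $\Delta(z)=\det(I+(B_1-B_0)(B_0-z)^{-1})$. By (1.8), $\Delta(\tan z)$ is a perturbation determinant of $(A_{B_0},A_{B_1})$. The map $\tan$ is conformal at each point of $(-\pi/2,\pi/2)$, so it preserves nontangential limits there. By (2.2) for the pair $(B_0,B_1)$,
$$\int_{-\pi/2}^{\pi/2}|\arg\Delta(\tan t-i0)|\,dt=\int_{\mathbb R}\frac{|\arg\Delta(x-i0)|}{1+x^2}\,dx=\infty.$$
By (2.2) again, $(A_{B_0},A_{B_1})$ has no real SSF. This proves (iii)⇒(i) and completes the proof of Theorem C. ∎
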